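\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the Pogorelov estimate and the convex Liouville
theorem for the complex Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with a smaller constant, of the Pogorelov interior
estimate of Chen, Hu, and Sheng for $\det(u_{i\bar j})=1$. The proof is
Bernstein's method applied to a single first derivative of $u$. It works
with any cutoff function whose Laplacian in the metric $(u_{i\bar j})$ is
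bounded below.

A cutoff built from the radial derivative of $u$ then gives their theorem
that smooth convex entire solutions are quadratic. The argument needs no
constant rank theorem, splitting theorem, John ellipsoid, or rescaling of
sections.
\end{abstract}

\section{Introduction}\label{sec:introduction}

By the work of J\"orgens, Calabi, and Pogorelov \cite{J54,C58,P72}, the only
smooth convex functions on $\R^m$ with Hessian determinant one are
quadratic polynomials. Plurisubharmonic solutions of the complex equation
\begin{equation}\label{eq:MA}
\det(u_{i\bar j})=1
\end{equation}
on $\C^n$ have no such rigidity, since one may add to $u$ the real part of
any entire function. Chen, Hu, and Sheng \cite{CHS26} recently showed that
real convexity restores it, and they deduced this from an interior estimate
of Pogorelov type. The purpose of this paper is to give short proofs of
both results.

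Other Liouville theorems for \eqref{eq:MA} impose conditions on the metric
$(u_{i\bar j})$ or on the growth of $u$. Riebesehl and Schulz \cite{RS84}
showed that a bounded complex Hessian must be constant. Wang \cite{W13}
treated solutions of the form $|z|^2+o(|z|^2)$, and Li and Sheng
\cite{LS21} treated complete metrics whose potentials have two-sided
quadratic growth. In recent preprints, Chu and Liu \cite{CL26} removed the
completeness assumption, and Hu and Sheng \cite{HS26} required only that
$u\ge\delta|\re z|^2$ for some $\delta>0$. None of these hypotheses is
known in advance for a convex solution.

Write $A=(u_{i\bar j})$ and $B=(u_{ij})$. The interior estimate of
\cite{CHS26} starts from matrix identities for the Schur complement
$A-B\overline A^{-1}\overline B$. These lead to a differential inequality
for $c\tr A+\tr(B\overline A^{-1}\overline B)$, which is inserted into an
exponential test function. The passage to the Liouville theorem takes
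several further steps. Since the sections $\{u<h\}$ may be unbounded, the
real Hessian is shown to have constant rank, and its kernel is split off by
a result of Caffarelli, Nirenberg, and Spruck \cite{CNS86}. The sections
are then normalized with John's theorem and two comparison arguments, and a
boundary barrier bounds the gradient of the rescaled solutions.

Our proof rests on two observations. Let $L$ be the Laplacian of the
Ricci-flat K\"ahler metric $g=(u_{i\bar j})$. First, the estimate can be
proved one direction at a time. For $v\in\C^n$ the derivative
$u_v=\sum v^ju_j$ satisfies $Lu_v=0$, so the Bochner formula replaces the
matrix identities. Completing squares then shows that
\[
\eta^\beta\bigl(c\,u_{v\bar v}+|\partial u_v|_g^2\bigr)+c\Lambda|u_v|^2
\]
is $L$-subharmonic, for suitable constants, whenever $\eta$ is positive and
bounded and $L\eta$ is bounded below.

Second, the radial derivative $\rho=z\cdot D_\R u$ satisfies $L\rho=2n$,
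so the sets $\{\rho<h\}$ can be used in place of sections. If $u\ge u(0)=0$,
the tangent planes at points of $\{\rho<h\}$ all lie above $-h$ at the
origin. One touching argument and Cramer's rule turn this into the required
gradient bound. A pluriharmonic term in the cutoff handles unbounded sets,
so degeneracy of the real Hessian plays no role.

Several ingredients come from earlier work. The quantity
$c\,u_{v\bar v}+|\partial u_v|_g^2$ is a one-direction version of the one in
\cite{CHS26}. The values of $c$ and $\beta$ are taken from that paper, and
\eqref{eq:P} below is the dual form of its trace-free inequality
\cite[Lemma~2.6]{CHS26}. For the real equation, an inequality of the form
\eqref{eq:cutoff} was derived by Chen and Zhou \cite[Lemma~2.1]{CZ24} from
Yuan's Jacobi inequality \cite{Y23}. Adding the square of a lower-order
derivative is Bernstein's classical device. Radial derivatives occur in the
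test functions of Guan and Qiu \cite{GQ19}. Our choice of coordinates by
maximizing a determinant follows the proof of Auerbach's lemma, and the use
of $\re\sum z_j^2$ to gain growth in imaginary directions also appears in
\cite{HS26}.

In the statements, $|\partial u|^2=\sum|u_j|^2$, and the real Hessian
$D_\R^2u$ is measured in the operator norm, which bounds each of its
entries. We write $u_{v\bar v}=\sum u_{i\bar j}v^i\overline{v^j}$ and
$u_{vv}=\sum u_{ij}v^iv^j$.

\begin{theorem}\label{thm:general}
Let $n\ge2$, $\kappa\ge1$, and $\beta=(4n-2)\kappa+2$. Let
$\Omega\subset\C^n$ be a domain, and let
$u\in C^4(\Omega)\cap C^1(\overline\Omega)$ be a strictly plurisubharmonic
solution of \eqref{eq:MA} with $u=0$ on $\partial\Omega$ and
\begin{equation}\label{eq:kappa}
B\overline A^{-1}\overline B\le\kappa A\qquad\text{in }\Omega.
\end{equation}
Suppose that $\Omega$ is bounded or, more generally, that translations by a
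real subspace $V$ preserve $\Omega$ and $u$ and that $\overline\Omega/V$ is
compact. Then
\begin{equation}\label{eq:main}
\|(-u)^\beta D_\R^2u\|_{L^\infty(\Omega)}
\le2n\beta(1+\sqrt\kappa)\,
\|\partial u\|_{L^\infty(\Omega)}^2\,\|u\|_{L^\infty(\Omega)}^{\beta-1}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{CHS26}, which has the same exponent and
the factor $32e^{1/8}(1+\|\partial u\|_{L^\infty}^2)$ in place of
$2\|\partial u\|_{L^\infty}^2$. Convex solutions satisfy \eqref{eq:kappa}
with $\kappa=1$ by Lemma~\ref{lem:convex}. For them \eqref{eq:main} holds
with $\beta=4n$ and constant $16n^2$, which gives
\cite[Theorem~1.2]{CHS26}. The next two statements are
\cite[Theorem~1.3 and Corollary~1.4]{CHS26}.

\begin{theorem}\label{thm:liouville}
For $n\ge1$, every smooth convex solution of \eqref{eq:MA} on $\C^n$ is a
real quadratic polynomial.
\end{theorem}

\begin{corollary}\label{cor:outside}
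The same is true of every smooth real solution of \eqref{eq:MA} on $\C^n$
with $D_\R^2u\ge0$ outside a compact set.
\end{corollary}

Section~\ref{sec:identities} proves Theorem~\ref{thm:general}.
Section~\ref{sec:sublevel} shows that a convex entire solution has bounded
complex Hessian. Section~\ref{sec:liouville} concludes with the theorem of
Riebesehl and Schulz, at the point where \cite{CHS26} uses the
Evans--Krylov theorem.

\section{Differential identities and the interior estimate}
\label{sec:identities}

In this section $u$ is a strictly plurisubharmonic $C^4$ solution of
\eqref{eq:MA} on an open set $\Omega\subset\C^n$. It is smooth by elliptic
regularity. The metric $g=(u_{i\bar j})$ is Ricci-flat, and we put
$L=u^{\bar ji}\partial_i\partial_{\bar j}$. Fix a constant vector $v\ne0$
and set
\[
f=u_v,\qquad a=u_{v\bar v}=|v|_g^2,\qquad
d=|\partial f|_g^2=u^{\bar ji}f_i\overline{f_j}.
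\]
Pointwise computations are made in a $g$-unitary frame, with subscripts
denoting covariant derivatives.

\begin{lemma}\label{lem:identities}
We have $Lf=0$, $L|f|^2=a+d$, and
\begin{equation}\label{eq:bochner}
La=\sum_{j,k}|f_{j\bar k}|^2,\qquad
Ld=\sum_{j,k}\bigl(|f_{j\bar k}|^2+|f_{jk}|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\log\det A=0$ along $v$ gives $Lf=0$. Differentiating
again along $\bar v$ gives the formula for $La$. Since
$f_{\bar k}=\sum_jg_{j\bar k}v^j$, we have
$L|f|^2=|\bar\partial f|_g^2+|\partial f|_g^2=a+d$.
The formula for $Ld$ is Bochner's formula. Indeed,
\[
Ld=\sum_{j,k}\bigl(|f_{j\bar k}|^2+|f_{jk}|^2
+f_{jk\bar k}\overline{f_j}+f_j\overline{f_{j\bar kk}}\bigr),
\]
and on a Ricci-flat K\"ahler manifold
$\sum_kf_{jk\bar k}=\sum_kf_{j\bar kk}=(Lf)_j=0$.
\end{proof}

Contracting \eqref{eq:kappa} with $v^i\overline{v^j}$ shows that it means
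$d\le\kappa a$ for every $v$. Regarding $v$ as a vector of $\R^{2n}$, we
also have
\begin{equation}\label{eq:real}
D_\R^2u(v,v)=2a+2\re u_{vv},\qquad |u_{vv}|=|f_v|\le\sqrt{ad}.
\end{equation}

\begin{lemma}\label{lem:convex}
At any point, $D_\R^2u\ge0$ if and only if $d\le a$ for every $v$.
\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{eq:real}. Conversely, adding the values of
the form $D_\R^2u\ge0$ on $v+w$ and on $\sqrt{-1}(v-w)$ gives
$a+|w|_g^2+2\re f_w\ge0$. The minimum of the left side over $w\in\C^n$ is
$a-d$.
\end{proof}

For the rest of the section, assume $n\ge2$ and \eqref{eq:kappa}, and put
\[
c=(2n-1)\kappa,\qquad \beta=2(c+1),\qquad S=ca+d.
\]

\begin{lemma}\label{lem:cutoff}
For every positive $C^2$ function $\eta$,
\begin{equation}\label{eq:cutoff}
L(\eta^\beta S)\ge\beta\eta^{\beta-1}S\,L\eta.
\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta_k=\beta\eta_k/\eta$. By the product rule, \eqref{eq:cutoff} is
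equivalent to
\begin{equation}\label{eq:goal}
LS+2\re\sum_kS_k\overline{\zeta_k}\ge-\Bigl(1-\frac1\beta\Bigr)S|\zeta|^2.
\end{equation}
We have $a_j=\sum_kf_{j\bar k}\overline{v^k}$ and
$d_k=\sum_j(f_{jk}\overline{f_j}+f_j\overline{f_{j\bar k}})$. Hence, with
$P_{jk}=c\,\zeta_jv^k+f_j\overline{\zeta_k}$, the left side of
\eqref{eq:goal} equals
\[
\sum_{j,k}\Bigl((c+1)|f_{j\bar k}|^2+2\re f_{j\bar k}\overline{P_{jk}}\Bigr)
+\sum_{j,k}\Bigl(|f_{jk}|^2+2\re f_{jk}\overline{f_j\zeta_k}\Bigr).
\]
Since $\sum_jf_{j\bar j}=0$, we may replace $P$ by its trace-free part
$P^\circ$. Completing squares in both sums gives the lower bound
\begin{equation}\label{eq:lower}
-\frac{|P^\circ|^2}{c+1}-d|\zeta|^2,
\end{equation}
where $|P^\circ|$ is the Hilbert--Schmidt norm. Let
$\sigma=c\sum\zeta_jv^j$ and $\tau=\sum f_j\overline{\zeta_j}$, so that
$\tr P=\sigma+\tau$ and $|\tau|^2\le d|\zeta|^2$. Then
\begin{equation}\label{eq:P}
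\begin{aligned}
|P^\circ|^2
&=(c^2a+d)|\zeta|^2+2\re(\sigma\bar\tau)-\tfrac1n|\sigma+\tau|^2\\
&=(c^2a+d)|\zeta|^2+(n-2)|\tau|^2-\tfrac1n|\sigma-(n-1)\tau|^2\\
&\le\bigl(c^2a+(n-1)d\bigr)|\zeta|^2.
\end{aligned}
\end{equation}
Finally, $ca\ge(2n-1)d$ gives $ca-(n-1)d\ge S/2$, and so
\[
\frac{c^2a+(n-1)d}{c+1}+d=S-\frac{ca-(n-1)d}{c+1}
\le\Bigl(1-\frac1\beta\Bigr)S.
\]
Together with \eqref{eq:lower} and \eqref{eq:P}, this proves
\eqref{eq:goal}.
\end{proof}

Both theorems will follow from the next estimate.

\begin{proposition}\label{prop:estimate}
Let $\eta\in C^2(\Omega)$ satisfy $\eta\le h$ and $L\eta\ge-m$ for positive
constants $h,m$. Suppose that $\{\eta\ge0\}$ is a compact subset of
$\Omega$, or is compact modulo a real subspace of translations preserving
$\Omega$, $u$, and $\eta$. Then, for every $v\in\C^n$,
\[
\eta^\beta u_{v\bar v}\le m\beta h^{\beta-1}\sup_\Omega|u_v|^2
\qquad\text{on }\{\eta>0\}.
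\]
\end{proposition}

\begin{proof}
We may assume $v\ne0$. Take $\Lambda>m\beta h^{\beta-1}$ and set
$\Phi=\eta^\beta S+c\Lambda|f|^2$. Since $cL|f|^2=c(a+d)\ge S$,
Lemma~\ref{lem:cutoff} gives
\[
L\Phi\ge(\Lambda-m\beta h^{\beta-1})S>0\qquad\text{on }\{\eta>0\}.
\]
In either case $\Phi$ attains its maximum over $\{\eta\ge0\}$, and it must
do so where $\eta=0$. Thus
$c\eta^\beta a\le\Phi\le c\Lambda\sup_\Omega|f|^2$ on $\{\eta>0\}$. Now let
$\Lambda$ decrease to $m\beta h^{\beta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $Lu=n>0$, the function $u$ has no interior maximum, so $u<0$ in
$\Omega$. Apply Proposition~\ref{prop:estimate} with
$\eta=-u-\varepsilon$, $m=n$, and $h=\|u\|_{L^\infty(\Omega)}$. Letting
$\varepsilon\downarrow0$ gives
\[
(-u)^\beta u_{v\bar v}\le
n\beta\|u\|_{L^\infty(\Omega)}^{\beta-1}\sup_\Omega|u_v|^2.
\]
For a Euclidean unit vector $v$ we have $|u_v|\le|\partial u|$, while
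$|D_\R^2u(v,v)|\le2(1+\sqrt\kappa)u_{v\bar v}$ by \eqref{eq:real}. This
proves \eqref{eq:main}.
\end{proof}

\section{Estimates on sublevel sets of the radial derivative}
\label{sec:sublevel}

Let $n\ge2$ and let $u$ be a smooth convex solution of \eqref{eq:MA} on
$\C^n$. Then $A>0$, and Section~\ref{sec:identities} applies with
$\kappa=1$ and $\beta=4n$. After subtracting an affine function we have
$u\ge u(0)=0$. In the standard coordinates, set
\[
\rho(z)=2\re\sum_jz^ju_j(z),\qquad \Omega_h=\{\rho<h\}\quad(h>0).
\]
The open sets $\Omega_h$ contain the origin and exhaust $\C^n$. Convexity
and the identity $Lu_j=0$ give, respectively,
\begin{equation}\label{eq:rho}
0\le u\le\rho,\qquad L\rho=2n.
\end{equation}
For $p\in\C^n$, let $\ell_p$ be the complex linear form
$\ell_p(v)=u_v(p)$. The graph of $u$ lies above its tangent plane at $p$,
so
\begin{equation}\label{eq:tangent}
u(z)\ge u(p)+2\re\ell_p(z)-\rho(p)\ge2\re\ell_p(z)-h
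\qquad(p\in\Omega_h,\ z\in\C^n).
\end{equation}

\begin{lemma}\label{lem:gradient}
For each $h>0$ there are complex linear coordinates $w_1,\dots,w_n$ with
$\re w_j<h$ on $\Omega_h$, and there is a point $q\in\C^n$ such that
\begin{equation}\label{eq:gradient}
\sup_{\Omega_h}|u_v|^2\le144n^3h\,u_{v\bar v}(q)
\qquad\text{for all }v\in\C^n.
\end{equation}
\end{lemma}

\begin{proof}
The forms $\ell_p$ with $p\in\Omega_h$ span the dual of $\C^n$. Otherwise
$u_v$ would vanish on $\Omega_h$ for some $v\ne0$, contradicting
$u_{v\bar v}>0$. Consider any $p_1,\dots,p_n\in\Omega_h$ for which the
forms $w_j=\ell_{p_j}$ are independent, and write $w=s+\sqrt{-1}\,t$ with
$s,t\in\R^n$. By \eqref{eq:rho} and \eqref{eq:tangent}, $s_j<h$ on
$\Omega_h$.

The inequalities $u\ge0$ and $u\ge2s_j-h$ give $u-s_j\ge|s_j|-h$ on $\C^n$.
Therefore, on the tube $T=\{|s|\le3nh\}$,
\[
\varphi:=u-\frac1n\sum_js_j-\frac{2|s|^2-|t|^2}{18n^2h}
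\ \ge\ \frac{|s|}n-2h+\frac{|t|^2}{18n^2h}.
\]
Thus $\varphi\ge h$ on $\partial T$ and $\varphi\to\infty$ at infinity in
$T$, whereas $\varphi(0)=0$. So $\varphi|_T$ has an interior minimum at
some point $q$, where its complex Hessian is nonnegative. Since
$2|s|^2-|t|^2=\frac12|w|^2+\frac32\re\sum w_j^2$, this says
\begin{equation}\label{eq:touch}
|w(v)|^2\le36n^2h\,u_{v\bar v}(q)\qquad\text{for all }v\in\C^n.
\end{equation}

Taking determinants in \eqref{eq:touch} and using $\det A(q)=1$ gives
$|\det(u_k(p_j))|^2\le(36n^2h)^n$. Hence the supremum of
$|\det(u_k(p_j))|$ over all $p_1,\dots,p_n\in\Omega_h$ is finite and
positive. Choose the points $p_j$ to achieve at least half of it. By
Cramer's rule, every $\ell_p$ with $p\in\Omega_h$ is then a combination of
the $w_j$ with coefficients of modulus at most $2$. It follows that
$|u_v(p)|^2\le4n|w(v)|^2$, and \eqref{eq:touch} gives \eqref{eq:gradient}.
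\end{proof}

\begin{proposition}\label{prop:global}
There is a constant $C=C(n)$ such that $A\le C^nA(0)$ on $\C^n$.
\end{proposition}

\begin{proof}
Fix $h>0$, and take $w$ and $q$ from Lemma~\ref{lem:gradient}. On
$\Omega_h$ the function
\[
\psi=\sum_j\log|3-w_j/h|
\]
is pluriharmonic. Each term is at least $\log2$, and $\psi\to\infty$ as
$|z|\to\infty$. For $\varepsilon>0$ put $\eta=h-\rho-\varepsilon\psi$. Then
$\eta\le h$ and $L\eta=-2n$. The set $\{\eta\ge0\}$ is bounded and lies in
the closed set $\{\rho\le h-\varepsilon\log2\}\subset\Omega_h$, so it is
compact. Apply Proposition~\ref{prop:estimate} on $\Omega_h$, insert
\eqref{eq:gradient}, and let $\varepsilon\downarrow0$. We obtain
\[
(h-\rho)^{4n}u_{v\bar v}\le1152\,n^5h^{4n}\,u_{v\bar v}(q)
\qquad\text{on }\Omega_h.
\]
Thus $A\le CA(q)$ on $\Omega_{h/2}$, with $C=1152\,n^52^{4n}$.

In particular, the eigenvalues of $A(0)$ relative to $A(q)$ are at most
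$C$. Their product is one, so $A(q)\le C^{n-1}A(0)$. Hence $A\le C^nA(0)$
on $\Omega_{h/2}$, and we let $h\to\infty$.
\end{proof}

\section{The Liouville theorem}\label{sec:liouville}

We use the following classical result of Riebesehl and Schulz
\cite[Theorem~2]{RS84}: if a smooth plurisubharmonic solution of
\eqref{eq:MA} on $\C^n$ has bounded complex Hessian, then its complex
Hessian is constant.

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
The matrix $A$ is constant. For $n=1$ this is the equation itself, and for
$n\ge2$ it follows from Proposition~\ref{prop:global} and the result just
quoted. So the Euclidean Laplacian $4\tr A$ of $u$ is constant. For each
real vector $e$, the function $D_\R^2u(e,e)$ is therefore harmonic and
nonnegative on $\R^{2n}$, hence constant. Thus $u$ is quadratic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:outside}]
As in \cite{CHS26}, we show that convexity propagates inward. Since
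$\det A=1$, the signature of $A$ is constant on $\C^n$, and convexity near
infinity forces $A>0$. Fix $v\ne0$. By \eqref{eq:bochner} we have
$L(a-d)\le0$, and by Lemma~\ref{lem:convex} we have $a-d\ge0$ outside a
compact set. The minimum principle on a large ball gives $a-d\ge0$
everywhere. As $v$ is arbitrary, $u$ is convex by Lemma~\ref{lem:convex},
and Theorem~\ref{thm:liouville} applies.
\end{proof}

\begin{thebibliography}{CNS86}

\bibitem[CNS86]{CNS86}
L. Caffarelli, L. Nirenberg, and J. Spruck,
The Dirichlet problem for the degenerate Monge--Amp\`ere equation,
\emph{Rev. Mat. Iberoamericana} \textbf{2} (1986), 19--27.

\bibitem[C58]{C58}
E. Calabi,
Improper affine hyperspheres of convex type and a generalization of a
theorem by K. J\"orgens,
\emph{Michigan Math. J.} \textbf{5} (1958), 105--126.

\bibitem[CHS26]{CHS26}
H. Chen, J. Hu, and L. Sheng,
Pogorelov interior estimates and a Liouville theorem for the complex
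Monge--Amp\`ere equation,
arXiv:2609.18265 (2026).

\bibitem[CZ24]{CZ24}
R. Chen and X. Zhou,
New approach for interior regularity of Monge--Amp\`ere equations,
arXiv:2409.15870 (2024).

\bibitem[CL26]{CL26}
J. Chu and Y. Liu,
Quadratic growth rigidity for the complex Monge--Amp\`ere equation,
arXiv:2610.26016 (2026).

\bibitem[GQ19]{GQ19}
P. Guan and G. Qiu,
Interior $C^2$ regularity of convex solutions to prescribing scalar
curvature equations,
\emph{Duke Math. J.} \textbf{168} (2019), 1641--1663.

\bibitem[HS26]{HS26}
J. Hu and L. Sheng,
Interior $C^2$ estimates and a Liouville theorem for the complex
Monge--Amp\`ere equation under a quadratic lower bound,
arXiv:2610.28375 (2026).

\bibitem[J54]{J54}
K. J\"orgens,
\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$,
\emph{Math. Ann.} \textbf{127} (1954), 130--134.

\bibitem[LS21]{LS21}
A.-M. Li and L. Sheng,
A Liouville theorem on the PDE $\det(f_{i\bar j})=1$,
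\emph{Math. Z.} \textbf{297} (2021), 1623--1632.

\bibitem[P72]{P72}
A.~V. Pogorelov,
On the improper convex affine hyperspheres,
\emph{Geom. Dedicata} \textbf{1} (1972), 33--46.

\bibitem[RS84]{RS84}
D. Riebesehl and F. Schulz,
A priori estimates and a Liouville theorem for complex Monge--Amp\`ere
equations,
\emph{Math. Z.} \textbf{186} (1984), 57--66.

\bibitem[W13]{W13}
Y. Wang,
A Liouville theorem for the complex Monge--Amp\`ere equation,
arXiv:1303.2403 (2013).

\bibitem[Y23]{Y23}
Y. Yuan,
A monotonicity approach to Pogorelov's Hessian estimates for
Monge--Amp\`ere equation,
\emph{Math. Eng.} \textbf{5} (2023), no.~2, 1--6.

\end{thebibliography}
\end{document}
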